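\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}

\title{On the universality of $\omega$-categorical groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that every $\omega$-categorical structure is fully embedded in an $\omega$-categorical pure group of nilpotency class $2$, and also in an $\omega$-categorical commutative ring $R$ with $R^3=\{0\}$. The construction preserves NSOP, and NSOP$_n$ for every $n\geq 4$.
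\end{abstract}
\footnotetext{2020 Mathematics Subject Classification: 03C35, 03C45, 20A15.}
\footnotetext{Key words and phrases: $\omega$-categorical group, $\omega$-categorical ring, Mekler's construction, strong order property}

\section{Introduction}

How much can be said about the structure of an $\omega$-categorical group or ring, possibly under a model-theoretic tameness assumption?

The known answers are of two kinds. Restrictive assumptions make a group almost abelian and a ring almost null. This happens in the superstable case \cite{BCM}, in the supersimple case \cite{EW,KW}, and for finite burden \cite{DW}; it is conjectured for pseudofinite groups \cite{MT}. Weaker assumptions give a nilpotent subgroup or ideal of finite index. This was shown for stable groups and rings in \cite{BCM,BR}, under NSOP in \cite{Mac,Kr}, and by Dobrowolski and Krupi\'nski \cite{DK} for generically stable groups and rings. Without any assumption, Wilson \cite{Wi} and Apps \cite{Ap} analysed the factors of a characteristic series; see \cite{dE} for recent work on Wilson's conjecture about these factors.

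Theorems of the second kind leave the nilpotent groups themselves to be understood. There are continuum many countable $\omega$-categorical groups of class $2$ \cite{SW,CSW}. The generic groups of class $c$ and exponent $p>c$ are NSOP$_1$ for $c=2$ and strictly NSOP$_4$ for $c\geq 3$ \cite{DMRS}.

Outside the $\omega$-categorical setting, the answer is given by Mekler's construction \cite{Me}. It interprets any structure in a finite language in a group of class $2$, and it preserves stability and many other dividing lines (see \cite{CH}). However, the Mekler group of an infinite graph is never $\omega$-categorical: for each $n$, the products of at most $n$ elements coding vertices form a new definable set.

We give a substitute for Mekler's construction which does preserve $\omega$-categoricity. It applies to infinite languages, and even to structures with infinitely many sorts. We say that $M$ is \emph{fully embedded} in $N$ if $M$ is interpretable in $N$ without parameters, is stably embedded there, and acquires no new $\emptyset$-definable relations.

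\begin{maintheorem}\label{Thm1}
Let $M$ be a countable $\omega$-categorical structure with at most countably many sorts, and let $p$ be a prime. There is a countable $\omega$-categorical pure group $G$, nilpotent of class $2$ and of exponent $p$ (of exponent $4$ if $p=2$), such that:\\
(i) $M$ is fully embedded in $G$,\\
(ii) the induced homomorphism $\Aut(G)\to\Aut(M)$ is continuous, open and surjective,\\
(iii) for each $n\geq 4$, $G$ has SOP$_n$ iff $M$ has SOP$_n$,\\
(iv) $G$ has SOP iff $M$ has SOP.
\end{maintheorem}

\begin{maintheorem}\label{Thm2}
For $M$ and $p$ as above, there is a countable $\omega$-categorical pure commutative ring $R$ of characteristic $p$, with $R^3=\{0\}$, which satisfies (i)--(iv) in place of $G$.
\end{maintheorem}

Thus describing the $\omega$-categorical groups of class $2$ is at least as hard as describing all $\omega$-categorical structures. The same holds within NSOP, and within NSOP$_n$ for each $n\geq 4$. Our groups are central extensions of one elementary abelian group by another, so no description of characteristic factors can remove this difficulty.

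In Corollary \ref{cor} we deduce that $\omega$-categorical groups occupy every level of Shelah's hierarchy from SOP$_3$ upwards. We also obtain $\omega$-categorical groups which fail the small index property, and ones which are not G-compact.

The method has a definite limit. Our groups always have SOP$_3$ (Remark \ref{sop3}), so they do not bear on the conjectures about stable or NIP $\omega$-categorical groups. We do not know whether another construction could preserve NSOP$_3$ or NSOP$_1$.

The idea is to store information in coranks. For a bilinear map $\beta:U\times V\to W$ and a finite subspace $A\leq U$, consider the codimension of the image of the natural map $V\to\Hom(A,W)$. For the generic bilinear map it is $0$. We show that it can be made to record the orbit of $A$ in an auxiliary structure on $U$, without losing amalgamation.

Two ingredients come from elsewhere. Attaching the $n$-th sort to $n$-tuples is a device of Cherlin and Hrushovski, developed by Evans and Hewitt \cite{EH}. Closing cycles of length at least $4$ by free amalgamation is the usual way of proving NSOP$_4$; see \cite{Sh,Co1,DMRS}. For relational structures, the passage from an infinite to a finite language is due to Hrushovski (see \cite[Section 7.4]{Ho}).

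\section{Preliminaries}

Structures are countable, in countable languages, with at most countably many sorts, all non-empty. By Ryll-Nardzewski's theorem, such a structure $N$ is $\omega$-categorical iff $\Aut(N)$ has finitely many orbits on each finite product of sorts. In that case $N$ is saturated, and a relation is definable over a finite set $X$ iff it is invariant under $\Aut(N/X)$. A structure interpretable in $N$ is again $\omega$-categorical. Rings are associative and need not contain $1$.

We use Fra\"\i ss\'e's theorem in the following form (see \cite[Section 7.1]{Ho}).

\begin{fact}\label{fraisse}
Let $\mathcal K$ be a class of finite structures with countably many isomorphism types. Assume that it is closed under isomorphism and substructures, and has the joint embedding and amalgamation properties. Then there is a countable, locally finite structure $F$ whose finite substructures are, up to isomorphism, the members of $\mathcal K$, and which has the extension property: if $D\subseteq F$ is finite and $D\subseteq D'\in\mathcal K$, then $D'$ embeds in $F$ over $D$.

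If $F'$ is another such structure, then every isomorphism between finite substructures of $F$ and $F'$ extends to an isomorphism $F\to F'$.
\end{fact}

The next notions are due to Shelah; for SOP$_n$ see \cite{Sh}. Given a binary relation $O$ on tuples, an \emph{$O$-cycle of length $n$} is a sequence $(d_i)_{i\in\Z/n\Z}$ with $(d_i,d_{i+1})\in O$ for all $i$. Repetitions are allowed.

\begin{definition}
A structure has SOP$_n$, where $n\geq 3$, if in a model of its theory some definable relation $O$ has no cycle of length $n$, although there is a sequence $(d_i)_{i<\omega}$ with $(d_i,d_j)\in O$ for all $i<j$. It has SOP if in a model of its theory some definable strict partial order has an infinite chain. The negations are denoted by NSOP$_n$ and NSOP.
\end{definition}

NSOP$_n$ and NSOP pass to interpretable structures. Call an $\Aut(N)$-orbit $O$ of pairs of finite tuples a \emph{chain orbit} if there is a sequence $(d_i)_{i<\omega}$ in $N$ with $(d_i,d_j)\in O$ for all $i<j$.

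\begin{lemma}\label{cycles}
Let $N$ be $\omega$-categorical.\\
(i) $N$ has NSOP$_n$ iff every chain orbit has a cycle of length $n$.\\
(ii) $N$ has NSOP iff every chain orbit has a cycle of some length $n\geq 4$.
\end{lemma}
{\em Proof.} By saturation, witnesses for SOP$_n$ or SOP can be found in $N$, and parameters can be absorbed into the tuples. By Ramsey's theorem, a witnessing relation contains a chain orbit. Conversely, orbits are definable. This gives (i), and one direction of (ii).

If a chain orbit has no cycle of length at least $4$, then it has no cycle at all, since a cycle can be traversed repeatedly. Its transitive closure is then an invariant, hence definable, strict partial order with an infinite chain. \hfill $\blacksquare$\\

The following examples are needed only in Corollary \ref{cor}. For the first see \cite{Co2}, and for the second \cite{CLPZ}. Recall that Lascar equivalence is the transitive closure of the relation ``$a$ and $b$ belong to a common infinite indiscernible sequence''. A theory is G-compact if Lascar equivalence is type-definable on tuples of every length.

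\begin{fact}\label{examples}
(i) For $n\geq 3$, the Fra\"\i ss\'e limit of the finite metric spaces with distances in $\{0,1,\dots,n\}$ is $\omega$-categorical, has SOP$_n$, and has NSOP$_{n+1}$.\\
(ii) There is an $\omega$-categorical structure with countably many sorts whose theory is not G-compact.
\end{fact}

\section{$\pmb{\omega}$-categorical bilinear maps and rings}

In this section we construct a bilinear map which encodes $M$, and we deduce Theorem \ref{Thm2}. All vector spaces are over $\F_p$.

Let $M_2,M_3,\dots$ be the sorts of $M$, padded with singletons if there are only finitely many. Add a sort $M_1=\{0,1\}$ with both elements named. This changes neither $\Aut(M)$ nor the properties under consideration.

A \emph{labelled space} is a vector space $A$ together with an element $\ell(E)\in M_{\dim E}$ for each finite subspace $E\neq\{0\}$. Two labelled spaces are \emph{similar} if there are a linear bijection $f$ between them and $\sigma\in\Aut(M)$ such that $\ell(fE)=\sigma(\ell(E))$ for all $E$.

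By $\omega$-categoricity, there are only finitely many similarity classes in each finite dimension $n\geq 1$. Number them $1,\dots,k_n$. For a non-zero finite labelled space $E$, let $m(E)\geq 1$ be the number of its class.

\begin{definition}\label{conf}
A configuration consists of a labelled space $A$, vector spaces $B$ and $C$, a bilinear map $\beta:A\times B\to C$, and linear functionals
$$\Lambda_{E,j}:\Hom(E,C)\to\F_p\qquad(\{0\}\neq E\leq A\mbox{ finite},\;\; 1\leq j\leq m(E)),$$
such that for all $E$ and $j$,
\begin{equation*}\tag{$*$}
\Lambda_{E,j}\big(\beta(-,y)|_E\big)=0\quad\mbox{for every } y\in B.
\end{equation*}
A subconfiguration is given by subspaces $A_0,B_0,C_0$ with $\beta(A_0,B_0)\subseteq C_0$, together with the restricted labels and functionals.
\end{definition}

We regard configurations as three-sorted structures in a countable language. The linear operations and $\beta$ are functions. There are predicates saying that $x_1,\dots,x_n$ is a basis of a subspace $E$ with a given label, and predicates giving the value of $\Lambda_{E,j}$ on the map $x_i\mapsto w_i$. In particular, embeddings preserve labels.

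The next lemma provides both amalgamation and the cycles required by Lemma \ref{cycles}. In a triangle-free graph, the cliques are the empty set, the singletons and the edges.

\begin{lemma}\label{glue}
Consider a finite triangle-free graph. Suppose that for every clique $S$ we are given a finite configuration $D_S=(A_S,B_S,C_S)$, with compatible inclusions $D_T\subseteq D_S$ for $T\subseteq S$. Assume that for every edge $S=\{u,v\}$ we have, inside $D_S$,
$$D_u\cap D_v=D_\emptyset,\qquad A_S=A_u+A_v,\qquad B_S=B_u+B_v.$$
Then all the $D_S$ embed compatibly in one finite configuration.
\end{lemma}
{\em Proof.} Choose complements so that for every clique $S$,
$$A_S=A_\emptyset\oplus\bigoplus_{v\in S}A_v',\qquad B_S=B_\emptyset\oplus\bigoplus_{v\in S}B_v',\qquad C_S=\bigoplus_{T\subseteq S}C_T',$$
where $C'_\emptyset=C_\emptyset$. Put
$$A=A_\emptyset\oplus\bigoplus_vA_v',\qquad B=B_\emptyset\oplus\bigoplus_vB_v',\qquad C=\bigoplus_TC_T'\oplus\bigoplus_{(v,u)}A_v'\otimes B_u'.$$
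Here $T$ ranges over all cliques, and $(v,u)$ over the ordered pairs of distinct, non-adjacent vertices. For such a pair, let $\beta$ be the tensor product on $A_v'\times B_u'$. Any other pair of summands of $A$ and $B$ lies in some $D_S$, where $\beta$ is already given.

Let $\{0\}\neq E\leq A$, and let $S=\supp(E)$ be the set of vertices $v$ for which the projection of $E$ to $A_v'$ is non-zero. If $S$ is not a clique, we label $E$ arbitrarily and let all its functionals be zero.

Suppose that $S$ is a clique. Then $E\leq A_S$, and we take its label from $D_S$. Fix $j\leq m(E)$. Let $C^E$ be the sum of those $C_T'$ for which $S\cup T$ is a clique. For each such $T$, define $\Lambda_{E,j}$ on $\Hom(E,C_T')$ as in $D_{S\cup T}$. This gives a functional on $\Hom(E,C^E)$ which extends the corresponding functional of $D_{S'}$ for every clique $S'\supseteq S$. Hence $(*)$ holds for $y\in B_\emptyset$, and for $y\in B_u'$ whenever $S\cup\{u\}$ is a clique.

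Let $Y$ be the sum of the remaining spaces $B_u'$. Take $0\neq y\in Y$, with a non-zero component $y_u$. Some $v\in S$ is distinct from $u$ and not adjacent to it, and some $x\in E$ has a non-zero component $x_v$. The component of $\beta(x,y)$ in $A_v'\otimes B_u'$ is $x_v\otimes y_u\neq 0$. Therefore
$$\{\beta(-,y)|_E:y\in Y\}\cap\Hom(E,C^E)=\{0\}.$$
So we can extend $\Lambda_{E,j}$ to $\Hom(E,C)$ in such a way that $(*)$ holds on $Y$ as well. \hfill $\blacksquare$\\

For the graph with two vertices and no edge, Lemma \ref{glue} is the amalgamation property. Joint embedding is amalgamation over the zero configuration. Since $M$ is countable, there are countably many finite configurations up to isomorphism. Let
$$F=(U,V,W,\beta,\ell,\Lambda)$$
be the configuration given by Fact \ref{fraisse}. Every element of $M$ occurs in $F$ as a label.

The labels name all elements of $M$, so we pass to a reduct. For $\sigma\in\Aut(M)$ and a configuration $D$, let $D^\sigma$ be obtained by replacing $\ell$ with $\sigma\circ\ell$. The numbers $m(E)$ do not change, so $D^\sigma$ is a configuration. A \emph{$\sigma$-isomorphism} from $D$ to $D'$ is an isomorphism $D^\sigma\to D'$.

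Let $\Gamma$ be the group of all $\sigma$-automorphisms of $F$, with $\sigma$ ranging over $\Aut(M)$. Let $N$ be the structure with sorts $U,V,W$ whose basic relations are the $\Gamma$-orbits on finite tuples. Then $\Aut(N)$ and $\Gamma$ have the same orbits on finite tuples.

\begin{lemma}\label{lift}
(i) Every $\sigma$-isomorphism between finite subconfigurations of $F$ extends to a $\sigma$-automorphism of $F$.\\
(ii) $N$ is $\omega$-categorical. The linear operations and $\beta$ are $\emptyset$-definable in $N$.
\end{lemma}
{\em Proof.} (i) The map $D\mapsto D^\sigma$ permutes the finite configurations. So $F^\sigma$ also has the extension property, and the last part of Fact \ref{fraisse} applies.

(ii) An $n$-tuple generates a subconfiguration with $\dim A,\dim B\leq n$ and $\dim C\leq n+n^2$. Up to the action of $\Aut(M)$, there are finitely many possibilities for its labels. Given the labels, there are finitely many possibilities for $\beta$, the functionals and the tuple. By (i), $\Gamma$ has finitely many orbits on $n$-tuples. The operations are $\Gamma$-invariant, hence definable. \hfill $\blacksquare$\\

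For a finite subspace $A\leq U$, put
$$I(A)=\{\beta(-,y)|_A:y\in V\}\leq\Hom(A,W).$$

\begin{lemma}\label{corank}
(i) The codimension of $I(A)$ in $\Hom(A,W)$ is $\sum_{\{0\}\neq E\leq A}m(E)$.\\
(ii) $\beta(x,V)\neq W$ for every $x\in U$, while $\beta(U,y)=W$ for every non-zero $y\in V$.
\end{lemma}
{\em Proof.} (i) Consider the functionals $f\mapsto\Lambda_{E,j}(f|_E)$ on $\Hom(A,W)$, for $E\leq A$ and $j\leq m(E)$. They vanish on $I(A)$ by $(*)$.

Conversely, suppose they all vanish on $f$. Extend the subconfiguration $(A,\{0\},f[A])$ by a vector $y$ in the second sort, with $\beta(-,y)=f$. The result satisfies $(*)$, so the extension property gives $f\in I(A)$.

It remains to check that these functionals are linearly independent. Given $(E,j)$, extend $(A,\{0\},\{0\})$ by a line $C$ in the third sort. Let $\Lambda_{E,j}$ be non-zero on $\Hom(E,C)$, and let all the other functionals be zero. After embedding this configuration in $F$, we obtain $f\in\Hom(A,W)$ on which only the functional indexed by $(E,j)$ is non-zero.

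(ii) The first assertion follows from (i), since $m(E)\geq 1$ and $W\neq\{0\}$. For the second, let $w\in W$, and extend $(\{0\},\langle y\rangle,\langle w\rangle)$ by a vector $x$ with $\beta(x,y)=w$, using any label and zero functionals. \hfill $\blacksquare$\\

So $\beta$ determines the function $m$. We now show that $m$ determines the structure induced by the labels.

\begin{lemma}\label{decode}
Suppose that $g\in\GL(U)$ satisfies $m(gE)=m(E)$ for all non-zero finite $E\leq U$. Then for every finite $A\leq U$ there is $\sigma\in\Aut(M)$ with $\ell(gE)=\sigma(\ell(E))$ for all non-zero $E\leq A$.
\end{lemma}
{\em Proof.} We first enlarge $A$ to a rigid subspace.

\begin{claim}
There is a finite $A'$ with $A\leq A'\leq U$ such that every element of $\GL(A')$ preserving the labels of lines is a scalar.
\end{claim}
{\em Proof of Claim 1.} Let $A'$ be an abstract extension of $A$ of large dimension $d$. Label the lines outside $A$ by $0$ or $1$, independently and uniformly at random.

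A non-scalar $h\in\GL(A')$ has independent, proper eigenspaces. So it fixes at most $1+(p^{d-1}-1)/(p-1)$ lines, and it moves at least $p^{d-1}-1-|A|$ lines outside $A$. Suppose that a non-trivial $h$-orbit of lines contains $r$ lines outside $A$. The probability that its labels are constant is at most $2^{-r/2}$. Indeed, it is at most $2^{-r}$ if the orbit also contains a line of $A$, and it equals $2^{1-r}$, with $r\geq 2$, otherwise. Hence the probability that some non-scalar map preserves the labels of lines is at most
$$p^{d^2}\cdot 2^{-(p^{d-1}-1-|A|)/2},$$
which is less than $1$ for large $d$.

Fix a labelling of the lines which no non-scalar map preserves. Label the other new subspaces arbitrarily, and embed $(A',\{0\},\{0\})$ in $F$ over $A$. \hfill $\square$\\

Since $m(gA')=m(A')$, there are a linear bijection $f:A'\to gA'$ and $\sigma\in\Aut(M)$ with $\ell(fE)=\sigma(\ell(E))$ for all non-zero $E\leq A'$. The elements of $M_1$ are named, so $f$ preserves the labels of lines. So does $g$, because the label of a line $E$ is determined by $m(E)$. By Claim 1, $f^{-1}g$ is a scalar on $A'$. Thus $gE=fE$ for all $E\leq A'$. \hfill $\blacksquare$

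\begin{lemma}\label{transfer}
(i) If $n\geq 4$ and $M$ has NSOP$_n$, then $N$ has NSOP$_n$.\\
(ii) If $M$ has NSOP, then $N$ has NSOP.
\end{lemma}
{\em Proof.} Let $O$ be a chain orbit of $N$, witnessed by $(d_i)_{i<\omega}$. Let $D_i$ be the subconfiguration generated by $d_i$, and $D_{01}$ the one generated by $d_0d_1$. The elements of $D_i$ have the form $t(d_i)$, where $t$ is a term in the linear operations and $\beta$. The rule $t(d_0)\mapsto t(d_i)$ defines a bijection $f_i:D_0\to D_i$, which is the restriction of an element of $\Gamma$.

\begin{claim}
$f_1$ fixes $D_*:=D_0\cap D_1$ pointwise.
\end{claim}
{\em Proof of Claim 2.} Suppose $t(d_0)=t'(d_1)$. The pairs $(d_0,d_2)$ and $(d_1,d_2)$ also lie in $O$, so $t(d_0)=t'(d_2)=t(d_1)$. \hfill $\square$\\

Let $e_i$ be the tuple of labels $\ell(f_iE)$, where $E$ runs over the non-zero subspaces of the first sort of $D_0$. All pairs $(e_i,e_j)$ with $i<j$ lie in one orbit $O'$ of $\Aut(M)$. By Lemma \ref{cycles}, it suffices to show that if $O'$ has a cycle $(e_i')_{i\in\Z/n\Z}$ of length $n\geq 4$, then so does $O$.

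Choose $\sigma_i\in\Aut(M)$ with $\sigma_i(e_0,e_1)=(e_i',e_{i+1}')$. Since $\sigma_{i+1}(e_0)=\sigma_i(e_1)$, the map
$$f_1:D_0^{\sigma_{i+1}}\longrightarrow D_1^{\sigma_i}$$
is an isomorphism of configurations. By Claim 2, it follows that $D_*^{\sigma_i}$ does not depend on $i$.

Consider the cycle graph on $\Z/n\Z$, which is triangle-free because $n\geq 4$. Assign $D_*^{\sigma_0}$ to the empty clique, a copy of $D_0^{\sigma_i}$ to the vertex $i$, and a copy of $D_{01}^{\sigma_i}$ to the edge $\{i,i+1\}$. The configuration at $i$ embeds in that of this edge by inclusion, and the one at $i+1$ embeds by $f_1$. By Claim 2 these embeddings agree on $D_*$, and their images intersect exactly in $D_*$. The first two sorts of $D_{01}$ are spanned by those of $D_0$ and $D_1$.

Thus Lemma \ref{glue} applies. Embed the resulting configuration in $F$, and let $d_i'$ be the image of the copy of $d_0$ at the vertex $i$. Then $(d_0,d_1)\mapsto(d_i',d_{i+1}')$ extends to a $\sigma_i$-isomorphism of finite subconfigurations. By Lemma \ref{lift}(i), $(d_i',d_{i+1}')\in O$ for every $i$. \hfill $\blacksquare$\\

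The next lemma collects what is common to rings and groups. For $\varepsilon\in\{1,-1\}$, define a bilinear map from $U\oplus V$ to $W$ by
$$b_\varepsilon\big((x,y),(x',y')\big)=\beta(x,y')+\varepsilon\beta(x',y).$$

\begin{lemma}\label{main}
Let $H$ be a structure with universe $U\times V\times W$ which is $\emptyset$-definable in $N$. Assume that, for some $\varepsilon$, the subspace $W$, the quotient space $U\oplus V$, their additions and the map $b_\varepsilon$ are $\emptyset$-definable in $H^{eq}$. Then $H$ is $\omega$-categorical and satisfies (i)--(iv) of Theorem \ref{Thm1}.
\end{lemma}
{\em Proof.} $H$ is $\omega$-categorical because $N$ is. By Lemma \ref{corank}(ii),
$$U=\{z\in U\oplus V:b_\varepsilon(z,U\oplus V)\neq W\}.$$
Moreover, for finite $A\leq U$ we have $I(A)=\{b_\varepsilon(-,z)|_A:z\in U\oplus V\}$. So every automorphism of $H$ induces some $g\in\GL(U)$ such that $I(A)$ and $I(gA)$ always have the same codimension. By Lemma \ref{corank}(i) and induction on $\dim A$, the map $g$ preserves $m$.

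Let $X$ be a $\emptyset$-definable relation of $M$, possibly equality on a sort. By Lemma \ref{decode}, the set
$$\{(E_1,\dots,E_k):(\ell(E_1),\dots,\ell(E_k))\in X\}$$
is $\Aut(H)$-invariant. Hence it is $\emptyset$-definable in $H^{eq}$, where subspaces are represented by their bases. This interprets $M$ in $H$: the sort $M_n$ is the set of $n$-dimensional subspaces of $U$ modulo equality of labels.

The interpretation induces a continuous homomorphism $\pi:\Aut(H)\to\Aut(M)$. By Lemma \ref{lift}(i), applied to the zero configuration, for each $\sigma\in\Aut(M)$ there is a $\sigma$-automorphism of $F$. It acts on $H$ as an automorphism whose image under $\pi$ is $\sigma$. So $\pi$ is surjective, and it is open by the open mapping theorem for Polish groups. This proves (ii).

Now let $X$ be a relation on $M$ which is definable in $H$. The coordinates of its parameters generate a finite subconfiguration $D$; let $e$ be the tuple of labels of $D$. If $\sigma\in\Aut(M/e)$, then the identity of $D$ is a $\sigma$-isomorphism. By Lemma \ref{lift}(i), $\sigma$ lifts to an automorphism of $H$ fixing the parameters, so $\sigma$ preserves $X$. Hence $X$ is definable in $M$ over $e$. If no parameters were used, then $e$ is empty. This proves (i).

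Finally, $M$ is interpretable in $H$, and $H$ is interpretable in $N$. So (iii) and (iv) follow from Lemma \ref{transfer}. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{Thm2}.} Let $R=U\oplus V\oplus W$, with multiplication
$$(x,y,w)(x',y',w')=\big(0,0,\beta(x,y')+\beta(x',y)\big).$$
All products of three elements vanish. So $R$ is an associative, commutative ring of characteristic $p$ with $R^3=\{0\}$, and it is $\emptyset$-definable in $N$. By Lemma \ref{corank}(ii), $W$ is the set of products of two elements. We have $R/W=U\oplus V$, and multiplication induces $b_1$. Now apply Lemma \ref{main}. \hfill $\blacksquare$

\section{$\pmb{\omega}$-categorical groups}

We keep the notation of Section 3. Theorem \ref{Thm1} is obtained from the Heisenberg group of $\beta$.\\

\noindent
{\em Proof of Theorem \ref{Thm1}.} Let $G=U\times V\times W$, with multiplication
$$(x,y,w)(x',y',w')=\big(x+x',\,y+y',\,w+w'+\beta(x,y')\big).$$
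This is a group, $\emptyset$-definable in $N$, in which $W$ is central. Direct computation gives
$$[(x,y,w),(x',y',w')]=\big(0,0,\beta(x,y')-\beta(x',y)\big)$$
and
$$(x,y,w)^k=\Big(kx,\,ky,\,kw+\tbinom k2\beta(x,y)\Big).$$
So $G$ has class $2$. Its exponent is $p$ for odd $p$, and $4$ for $p=2$. By Lemma \ref{corank}(ii), $W$ is the set of commutators. We have $G/W=U\oplus V$, and the commutator induces $b_{-1}$. Now apply Lemma \ref{main}. \hfill $\blacksquare$\\

For this construction, the bound $n\geq 4$ cannot be lowered.

\begin{remark}\label{sop3}
For every $M$, the group $G$ and the ring $R$ have SOP$_3$.
\end{remark}
{\em Proof.} We treat $G$; for $R$, replace commutators by products and the group operation by addition. For tuples $z=(x,x',y,w)$ and $\tilde z=(\tilde x,\tilde x',\tilde y,\tilde w)$, let $\varphi(z,\tilde z)$ be
$$w=\tilde w\;\wedge\;[\tilde x,y]=w\;\wedge\;[x',\tilde y]=1\;\wedge\;\forall g\;[x\tilde x',g]\neq w.$$
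In a cycle $z_0,z_1,z_2$ we would have $[x_1,y_0]=w$ and $[x_2',y_0]=1$. Then $[x_1x_2',y_0]=w$, contradicting $\varphi(z_1,z_2)$.

For $k<\omega$, define a finite configuration as follows. The space $A$ has basis $x_i,x_i'$ $(i<k)$ and arbitrary labels, and $B$ has basis $y_i$ $(i<k)$. For $i<j$, put $\beta(x_j,y_i)=w$ and $\beta(x_i',y_j)=0$. The values on all other pairs of basis vectors are new vectors, which together with $w$ form a basis of $C$.

Let $i<j$. For each $l$, the vector $\beta(x_i+x_j',y_l)$ involves a new basis vector attached to $y_l$, since we cannot have both $l<i$ and $l>j$. Hence $w\notin\beta(x_i+x_j',B)$. For $E=\langle x_i+x_j'\rangle$, we can therefore choose $\Lambda_{E,1}$ satisfying $(*)$ and not vanishing on the map $x_i+x_j'\mapsto w$. Let all other functionals be zero.

After embedding in $F$, we have $w\notin\beta(x_i+x_j',V)$ for all $i<j$. So the tuples $z_i=(x_i,x_i',y_i,w)$ satisfy $\varphi(z_i,z_j)$ for $i<j<k$, and compactness finishes the proof. \hfill $\blacksquare$

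\begin{corollary}\label{cor}
Fix a prime $p$. Each of the following can be realized by an $\omega$-categorical $p$-group of class $2$, and by an $\omega$-categorical commutative ring of characteristic $p$ whose cube is zero:\\
(i) SOP$_n$ together with NSOP$_{n+1}$, for any given $n\geq 3$,\\
(ii) NSOP together with SOP$_n$ for all $n\geq 3$,\\
(iii) NSOP$_4$ together with at least $f(n)$ types of $n$-tuples for all $n\geq 2$, for any given function $f:\omega\to\omega$,\\
(iv) NSOP$_4$ together with a continuous, open surjection from the automorphism group onto any given second countable profinite group,\\
(v) NSOP$_4$ together with the failure of the small index property,\\
(vi) the failure of G-compactness.
\end{corollary}
{\em Proof.} In each case we apply Theorems \ref{Thm1} and \ref{Thm2} to a suitable $M$.

(i) Use Fact \ref{examples}(i).

(ii) Let $M$ be the many-sorted disjoint union of the structures in Fact \ref{examples}(i). A chain orbit of $M$ is a product of finitely many chain orbits of its sorts. Each of these has a cycle, so the product has a cycle whose length is a common multiple. Thus $M$ has NSOP by Lemma \ref{cycles}, and it has SOP$_n$ for all $n\geq 3$.

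(iii) Let $M_n$ consist of $f(n)+1$ named elements. A structure with finite sorts has NSOP$_4$. Bases of $n$-dimensional subspaces of $U$ with different labels have different types.

(iv) Write the profinite group as $K=\varprojlim K/K_n$, where $(K_n)$ is a descending sequence of open normal subgroups. Let $M$ have the finite sorts $K/K_n$, with the projections and all right translations. Then $\Aut(M)\cong K$.

(v) Apply (iv) to $K=(\Z/2\Z)^\omega$. This group has a non-open subgroup of index $2$. Its preimage under an open surjection is again non-open and of index $2$.

(vi) Use Fact \ref{examples}(ii). Since $M$ acquires no new $\emptyset$-definable relations, a sequence of tuples from its sorts is indiscernible in the theory of $M$ iff it is indiscernible in the theory of the group or ring. So Lascar equivalence on these sorts is the same in both theories, and it is type-definable in one iff it is type-definable in the other. \hfill $\blacksquare$

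\end{document}
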